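\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\bH}{\mathbf H}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fs}{\mathfrak s}
\newcommand{\tX}{\widetilde X}
\newcommand{\tY}{\widetilde Y}
\newcommand{\hY}{\widehat Y}
\newcommand{\tp}{\mathrm{top}}
\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\rk}{rank}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
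\numberwithin{equation}{section}

\begin{document}

\title[The geometric genus and periodic constants]{The geometric genus of normal surface singularities and the periodic constants of valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Okuma expressed the geometric genus of a splice-quotient singularity through the periodic constant of a divisorial filtration and the genera of smaller singularities. We show that his formula holds for a normal surface singularity exactly when the associated graded ring is finitely generated. We then prove a formula with no analytic hypothesis: if the resolution graph is a tree, the geometric genus is the integral of the periodic constant over the graph with respect to the Euler characteristic. A version for finite covers applies to every normal surface singularity.
\end{abstract}

\maketitle

\section{Introduction}

The resolution graph of a normal complex surface singularity $X$ usually leaves the geometric genus $p_g(X)$ undetermined. One would like to know how little analytic information suffices to compute $p_g(X)$, and when that information is itself topological. This paper concerns the information contained in the Hilbert functions of individual divisorial valuations.

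Let $E_v$ be a component of the exceptional set $E$ of a good resolution, and let $I_n\subset\cO_X$ be the ideal of functions vanishing to order at least $n$ along $E_v$. If $k$ is sufficiently divisible, then $\dim \cO_X/I_{kn}$ is a polynomial in $n\ge1$. By Cutkosky and Srinivas \cite{CS}, this is so even when the ring $\cG=\bigoplus I_n/I_{n+1}$ is not finitely generated. The constant term $c_v$ of this polynomial is the \emph{periodic constant} of $E_v$. Let $X_1,\dots,X_\delta$ be the singularities obtained by contracting the connected components of $E-E_v$. For a node $E_v$ of a splice-quotient singularity, Okuma \cite{Ok} proved that
\begin{equation}\label{eq:okuma}
 p_g(X)=c_v+\sum_{i=1}^{\delta}p_g(X_i),
\end{equation}
and he computed $c_v$ from the graph.

This formula led to the proofs of the Casson and Seiberg--Witten invariant conjectures for these singularities (\cite{NO1}, \cite{NO2}, \cite{BN}). N\'emethi \cite{Ne} later computed all their divisorial Hilbert functions. The most general version of \eqref{eq:okuma} that we know is due to Nagy and N\'emethi \cite[\S\S 6, 9]{NN} and concerns rational homology sphere links. They identify $p_g(X)-\sum p_g(X_i)$ with the stable dimension of the image of an Abel map, and they relate it to Hilbert polynomials and Poincar\'e series under their weak end-curve condition.

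Some hypothesis is needed, since \eqref{eq:okuma} fails for a hypersurface with rational homology sphere link (Example~\ref{ex:quartic}). In general no invariant of the ring $\cG$ and the graph can take the place of $c_v$ (Example~\ref{ex:ring}). Our main result is that the periodic constants still compute $p_g(X)$.

By a \emph{subdivision} of a resolution we mean a finite sequence of blow-ups at double points of the exceptional set. For an edge $e$ of the graph, let $c_e$ be the periodic constant of the curve obtained by blowing up the corresponding double point.

\begin{thm}\label{t:main}
Let $X$ be any normal surface singularity whose resolution graph is a tree; the exceptional curves may have any genera. Every good resolution has a subdivision, depending only on its graph, on which
\begin{equation}\label{eq:main}
 p_g(X)=\sum_{\text{vertices }w}c_w-\sum_{\text{edges }e}c_e .
\end{equation}
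Fix a vertex $v$, let $B_1,\dots,B_\delta$ be the connected components of $E-E_v$, and let $e(w)$ be the edge at $w\ne v$ leading to $v$. Then $c_w\ge c_{e(w)}$, and \eqref{eq:main} reads
$$
 p_g(X)=c_v+\sum_{i=1}^{\delta}q_i,\qquad
 q_i=\sum_{E_w\subset B_i}(c_w-c_{e(w)}).
$$
Here $q_i\le p_g(X_i)$, with equality if and only if the image of $E_v$ on $X_i$ is $\Q$-Cartier.
\end{thm}

All the constants in \eqref{eq:main} belong to $X$ itself, and each involves a single valuation. The exact range of the original formula is as follows.

\begin{thm}\label{t:iff}
For every normal surface singularity and every component $E_v$ of a good resolution,
$$
 p_g(X)\le c_v+\sum_{i=1}^{\delta}p_g(X_i).
$$
Equality holds if and only if $\cG$ is finitely generated.
\end{thm}

For splice quotients $\cG$ is finitely generated, so either theorem gives back \eqref{eq:okuma}. Theorem~\ref{t:iff} also shows that the weak end-curve condition is necessary for \eqref{eq:okuma} to hold at all vertices (Corollary~\ref{c:wecc}). The sufficiency of finite generation is essentially the argument of \cite{Ok}, which builds on \cite{TW}.

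We prove Theorem~\ref{t:main} for an arbitrary finite cover $Y\to X$ and for its isotypic sheaves (Theorem~\ref{t:general}); the case treated in \cite{Ok} is the universal abelian cover of a splice quotient. Only the graph of $X$ has to be a tree. Taking $X$ smooth, we obtain a formula with no hypothesis at all. Write $\bar e_2(J)$ for the constant term of the polynomial which gives the colength of the integral closure of $J^n$ for large $n$.

\begin{cor}\label{c:all}
Let $Y$ be any normal surface singularity and $Y\to(\C^2,0)$ any finite map. On a suitable embedded resolution of the branch curve,
$$
 p_g(Y)=\sum_{w}\bar e_2(\fa_w\cO_Y)-\sum_{e}\bar e_2(\fa_e\cO_Y),
$$
where $\fa_w,\fa_e\subset\cO_{\C^2,0}$ are the simple complete ideals of the vertices and edges.
\end{cor}

The topological part of Okuma's theorem extends as well. Suppose that the link is a rational homology sphere. Let $c_v^{\tp}$ be the number which Okuma's expression for $c_v$ assigns to the graph $\Gamma$, and let $\fs(\Gamma)$ be the normalized Seiberg--Witten invariant (see the Appendix).

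\begin{cor}\label{c:sw}
If the link of $X$ is a rational homology sphere, then on a subdivision depending only on the graph,
$$
 p_g(X)-\fs(\Gamma)=\sum_w(c_w-c_w^{\tp})-\sum_e(c_e-c_e^{\tp}).
$$
In particular, $p_g(X)=\fs(\Gamma)$ as soon as these finitely many periodic constants have their topological values.
\end{cor}

Two limits should be stated. The constants $c_w$ cannot be topological in general, because $p_g$ is not \cite{LMN}. Also, \eqref{eq:main} can fail when the graph has a cycle (Example~\ref{ex:cusp}). Corollary~\ref{c:all} covers that case, but its ideals may have several Rees valuations on $Y$. We do not know whether the Hilbert functions of single valuations determine $p_g$ for graphs with cycles.

Section~\ref{s:pre} collects facts on cohomology near exceptional curves. In Section~\ref{s:filt} we write $p_g-c_v$ as a sum over the branches of $E_v$, prove Theorem~\ref{t:iff}, and study how the term of a branch varies when the valuation moves along an edge. Section~\ref{s:formulas} contains the main formula and examples. Corollary~\ref{c:sw} is proved in the Appendix.

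\section{Finite covers and cohomology near exceptional curves}\label{s:pre}

Let $(X,o)$ be a germ of a normal complex surface, possibly smooth, and let $(Y,o)\to(X,o)$ be a finite surjective map with $Y$ normal. Suppose that a finite group acts on $Y$ over $X$. We fix an irreducible character $\chi$ of this group and write $M^\chi$ for the $\chi$-isotypic part of a module $M$. For Theorems~\ref{t:main} and~\ref{t:iff} one takes $Y=X$ and the trivial group, and we then omit $\chi$.

We call a resolution $\pi\colon\tX\to X$ \emph{good} if $E=\pi^{-1}(o)$ is a divisor which, together with the strict transform of the branch curve, has simple normal crossings. Let $\Gamma$ be the dual graph of $E$ and $K$ a canonical divisor. The $\Q$-cycle $E_v^*=\sum_w a_{vw}E_w$ is defined by $E_v^*\cdot E_v=-1$ and $E_v^*\cdot E_w=0$ for $w\ne v$; all $a_{vw}$ are positive. The connected components of $E-E_v$ are the \emph{branches} of $E_v$.

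For a reduced curve $B\subset E$, let $\tX_B$ be the germ of $\tX$ along $B$. We use two standard facts.
\begin{enumerate}
\item[(V)] On a resolution of a normal surface singularity, $H^1(\omega\otimes\cL)=0$ for every line bundle $\cL$ which is nef on the exceptional set \cite{La}.
\item[(F)] For a coherent sheaf $\cF$ we have $H^2(\tX_B,\cF)=0$, and $H^1(\tX_B,\cF)=H^1(\cF|_D)$ for every sufficiently large cycle $D$ supported on $B$. Hence $H^1(\tX_B,\cF)\to H^1(\tX_{B'},\cF)$ is surjective for $B'\subset B$.
\end{enumerate}

\subsection{The cover}

Let $p\colon\tY\to\tX$ be the normalization of $\tX$ in $Y$, and put $\cA=p_*\cO_{\tY}$. The sheaves $\cA$ and $\cA^\chi$ are locally free. By the theorem of Hirzebruch and Jung \cite[III.5]{BHPV}, $\tY$ has only cyclic quotient singularities. More precisely, if $E=\{st=0\}$ near a double point $P$, then each germ of $\tY$ over $P$ is a quotient, by a diagonal group, of the bidisc with coordinates $s^{1/d},t^{1/d}$ for some $d$.

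These singularities are rational, so $p_g(Y)=h^1(\cA)$. For the same reason, if $\sigma\colon\tX'\to\tX$ is a subdivision and $\cA'$ is the corresponding sheaf on $\tX'$, then
\begin{equation}\label{eq:push}
 \sigma_*\cA'=\cA,\qquad R^1\sigma_*\cA'=0.
\end{equation}

\subsection{Nef twists}

In this subsection $\cF$ is a locally free sheaf on $\tX$. For a cycle $W$, let $W_B$ be the part of $W$ supported on $B$.

\begin{lem}\label{l:uniform}
There is a cycle $W\ge E$ such that
$$
 H^1(\tX_B,\cF\otimes\cL(-W_B))=0
$$
for every $B\subset E$ and every line bundle $\cL$ on $\tX_B$ which is nef on $B$. Thus $H^1(\tX_B,\cF\otimes\cL)=H^1(\cF\otimes\cL|_{W_B})$. If $\cF=\cO_{\tX}$, then $W$ can be chosen to depend only on $\Gamma$.
\end{lem}

\begin{proof}
Since $\pi$ is projective, $\cF$ is a quotient of a direct sum of copies of a line bundle $\cF_0$. Choose $W\ge E$ so that $\cF_0(-W-K)$ is nef. If $E_w\subset B$, then $W_B\cdot E_w\le W\cdot E_w$. Hence (V) gives the vanishing for $\cF_0$, and the vanishing of $H^2$ gives it for $\cF$.
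\end{proof}

\begin{lem}\label{l:branches}
If $mE_v^*$ is integral and $m$ is large, then
$$
 h^1(\tX,\cF(-mE_v^*))=\sum_B h^1(\tX_B,\cF(-mE_v^*)),
$$
where $B$ runs over the branches of $E_v$.
\end{lem}

\begin{proof}
Write $W=W'+kE_v$ with $W'$ supported on $E-E_v$. By Lemma~\ref{l:uniform}, the two sides can be computed on $W$ and on $W'$, respectively. The kernel of the restriction from $W$ to $W'$ has a filtration with quotients $\cF(-mE_v^*-W'-jE_v)|_{E_v}$, $0\le j<k$. These have no $H^1$ for large $m$, because $-mE_v^*\cdot E_v=m$.
\end{proof}

The first assertion of the next lemma, with its proof, is due to Cutkosky and Srinivas. It rests on the following result \cite[Theorem 7]{CS}: if an element of a connected commutative complex algebraic group generates a Zariski dense subgroup, then every infinite subset of that subgroup is Zariski dense.

\begin{lem}\label{l:stable}
Let $B\subset E$ be connected, and let $\cN$ be a line bundle on $\tX_B$ of degree zero on every component of $B$.
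\begin{enumerate}
\item The numbers $h^1(\tX_B,\cF\otimes\cN^k)$ are bounded. They take one value $q$ for all sufficiently divisible $k>0$, and $q\le h^1(\tX_B,\cF)$.
\item If $\cF=\cO_{\tX}$, then $q=h^1(\tX_B,\cF)$ if and only if $\cN$ has finite order.
\end{enumerate}
\end{lem}

\begin{proof}
We compute on the projective curve $W_B$, by Lemma~\ref{l:uniform}. The class of $\cN$ lies in the algebraic group $\pic^0(W_B)$, over which a universal line bundle exists \'etale locally. So $\cM\mapsto h^1(\cF\otimes\cM)$ is an upper semicontinuous, hence bounded, function on this group.

After replacing $\cN$ by a power, we may assume that the Zariski closure $G$ of the subgroup it generates is connected. Let $q$ be the minimum of our function on $G$. It is attained on a nonempty open subset, and hence at $\cN^k$ for all but finitely many $k$. Since $G$ contains the trivial bundle, (1) follows.

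Now let $\cF=\cO_{\tX}$, and suppose that the minimum is attained at the trivial bundle. Then $h^1(\cM)$ is constant near the identity of $G$, and so is $h^0(\cM)$. As $G$ is reduced, Grauert's base change theorem extends the section $1$ to the neighboring bundles. The extended sections have no zeros, so these bundles are trivial. Thus $G$ is a point and $\cN|_{W_B}$ is trivial. The map $\pic(\tX_B)\to\pic(W_B)$ is injective, since the exponential identifies its kernel with a quotient of $H^1(\tX_B,\cO(-W_B))=0$. Hence $\cN$ is trivial. The converse is clear.
\end{proof}

\section{Filtration associated to an exceptional curve}\label{s:filt}

\subsection{The periodic constant}

Fix a component $E_v$. Let $I_n\subset\cO_Y$ be the ideal of those $f$ for which $\di(f)\ge p^*(nE_v)$ at the general points of $p^{-1}(E_v)$. It depends only on the valuation defined by $E_v$.

\begin{lem}\label{l:ideal}
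If $Z=mE_v^*$ is integral, $m>0$, then $I_{ma_{vv}}=H^0(\tX,\cA(-Z))$.
\end{lem}

\begin{proof}
The inclusion $\supset$ is clear. Let $f\in I_{ma_{vv}}$ be nonzero. On a resolution of $\tY$, consider the pull-back of the Cartier divisor $\di(f)-p^*Z$. It is effective outside the preimage of $E-E_v$, and it has degree zero on each component of that preimage. By negative definiteness it is effective.
\end{proof}

\begin{defn}\label{d:q}
For a branch $B$ of $E_v$, let $q^\chi(B)$ be the value of
$$
h^1(\tX_B,\cA^\chi(-mE_v^*))
$$
for sufficiently divisible $m>0$. It exists by Lemma~\ref{l:stable}.
\end{defn}

A cycle of degree zero on every component of $B$ is determined near $B$ by its coefficient at $E_v$. This gives the following fact, which we use repeatedly.
\begin{enumerate}
\item[(P)] Let $Z$ be a $\Q$-cycle with positive coefficients and of degree zero on every component of $B$. Near $B$ it is a positive multiple of $E_v^*$. Hence it may replace $E_v^*$ in Definition~\ref{d:q}.
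\end{enumerate}

\begin{prop}\label{p:cv}
For sufficiently divisible $k$, the number $\dim \cO_Y^\chi/I_{kn}^\chi$ is a polynomial in $n\ge1$. Its constant term $c_v^\chi$ satisfies
\begin{equation}\label{eq:cv}
 c_v^\chi=h^1(\cA^\chi)-\sum_B q^\chi(B)\ge0,
\end{equation}
where $B$ runs over the branches of $E_v$.
\end{prop}

\begin{proof}
Let $Z=mE_v^*$ be integral. By Lemma~\ref{l:ideal}, the cohomology sequence of $\cA^\chi(-Z)\subset\cA^\chi$ and Riemann--Roch on $Z$,
$$
 \dim\cO_Y^\chi/I^\chi_{ma_{vv}}
 =c_1(\cA^\chi)\cdot Z-\frac{\rk\cA^\chi}{2}\,Z\cdot(Z+K)
 +h^1(\cA^\chi)-h^1(\cA^\chi(-Z)).
$$
The first two terms form a polynomial in $m$ without constant term. By Lemma~\ref{l:branches}, $h^1(\cA^\chi(-Z))=\sum q^\chi(B)$ for sufficiently divisible $m$. Finally, $\sum q^\chi(B)\le\sum h^1(\tX_B,\cA^\chi)\le h^1(\cA^\chi)$ by Lemma~\ref{l:stable} and (F).
\end{proof}

\subsection{The range of Okuma's formula}

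In this subsection $Y=X$. Let $\tX\to X'$ be the contraction of the branches $B_i$ of $E_v$ to points $x_i$, so that $X_i=(X',x_i)$. Let $E'\subset X'$ be the image of $E_v$.

\begin{lem}\label{l:qcartier}
We have $q(B_i)\le p_g(X_i)$, and the following are equivalent:
\begin{enumerate}
\item $q(B_i)=p_g(X_i)$;
\item $\cO(-mE_v^*)$ is trivial on $\tX_{B_i}$ for some $m>0$;
\item $E'$ is $\Q$-Cartier at $x_i$.
\end{enumerate}
\end{lem}

\begin{proof}
The inequality and the equivalence of (1) and (2) come from Lemma~\ref{l:stable}. By (P), a function on $X_i$ has divisor $ma_{vv}E'$ if and only if its pull-back has divisor $mE_v^*$. Hence (2) and (3) are equivalent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:iff}]
By \eqref{eq:cv} and Lemma~\ref{l:qcartier}, the inequality holds, and it is an equality exactly when $E'$ is $\Q$-Cartier. It remains to show that this is equivalent to the finite generation of $\cG$. Results of this kind go back to \cite{Go} and \cite{Cu}; we give a direct argument.

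If $E'$ is $\Q$-Cartier, then $-E'$ is ample over $X$. Hence the algebra $\bigoplus I_n=\bigoplus H^0(X',\cO(-nE'))$ is finitely generated over $\cO_X$, and $\cG$ is finitely generated over $\C$.

Conversely, suppose that $\cG$ is finitely generated. Choose an integral cycle $Z=mE_v^*$ such that, for $d=ma_{vv}$, the ring $\bigoplus_k\cG_{kd}$ is generated by $\cG_d$. By Lemma~\ref{l:ideal} there is an exact sequence
$$
 0\to\cG_{kd}\to H^0(E_v,\cO(-kZ))\to H^1(\tX,\cO(-kZ-E_v)).
$$
The last term has bounded dimension, by Lemmas~\ref{l:branches} and~\ref{l:stable}. If the sections in $\cG_d$ had a common zero on $E_v$, those in $\cG_{kd}$ would vanish there to order at least $k$, and the codimension of $\cG_{kd}$ would be unbounded. So for each $i$, some section of $\cO(-Z)$ is nonzero at a point of $B_i\cap E_v$. Since $B_i$ is connected and $Z$ has degree zero on its components, this section has no zero on $B_i$. Lemma~\ref{l:qcartier} shows that $E'$ is $\Q$-Cartier.
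\end{proof}

\begin{cor}\label{c:wecc}
Suppose that $\Gamma$ is a tree with at least two vertices. Then \eqref{eq:okuma} holds at every vertex if and only if the weak end-curve condition holds: for each end $w$, some positive multiple of $E_w^*$ is the exceptional part of the divisor of a function.
\end{cor}

\begin{proof}
If \eqref{eq:okuma} holds at $w$, the corresponding divisor $-E'$ is ample over $X$. Then $\cO(-mE_w^*)$ is globally generated for some $m>0$, and a general section is the required function.

Conversely, such a function trivializes $\cO(-mE_w^*)$ near $E-E_w$. Given a branch $B$ of any $E_v$, choose an end $w$ outside $B$. By (P), some multiple of $E_v^*$ is principal near $B$. Now apply Lemma~\ref{l:qcartier} and \eqref{eq:cv}.
\end{proof}

\subsection{Moving the valuation along an edge}\label{ss:edge}

We return to an arbitrary cover $Y\to X$ and assume that $\Gamma$ is a tree. Fix a double point $P=E_u\cap E_v$ and coordinates at $P$ with $E_u=\{s=0\}$ and $E_v=\{t=0\}$. Let $B$ be the branch of $E_v$ containing $E_u$.

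For $r\in\Q_{>0}$, let $E(r)$ be the curve whose valuation is proportional to the monomial valuation with weights $1$ for $s$ and $r$ for $t$. It appears on some subdivision $\tX'$. Put $E(\infty)=E_v$. For $0<r\le\infty$, let $B(r)\subset\tX'$ be the branch of $E(r)$ containing $E_u$. Thus $B(r)$ increases with $r$, and $B(\infty)$ is the preimage of $B$.

Let $\cM$ be a line bundle on $\tX_B$ of degree zero on every component of $B$. We use the same letter for its pull-backs, and put
$$
 H_r(\cM)=H^1(\tX'_{B(r)},\cA'\otimes\cM).
$$
By \eqref{eq:push} this space is independent of $\tX'$. By (F), restriction gives an equivariant surjection $H_{r'}(\cM)\to H_r(\cM)$ for $r<r'$.

\begin{prop}\label{p:edge}
There is a finite set $S\subset\Q_{>0}$, independent of $\cM$, such that $H_{r'}(\cM)\to H_r(\cM)$ is bijective whenever
$$
 0<r<r'\le\infty\quad\text{and}\quad [r,r')\cap S=\emptyset .
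$$
If $Y=X$, then $S$ can be chosen to depend only on $\Gamma$.
\end{prop}

\begin{proof}
We describe the dual of $H_r(\cM)$ by $2$-forms, following Laufer \cite{La}; see also \cite{NN}.

\emph{Step 1: duality.}
Let $\hY$ be a resolution of the normalization of $\tX'$ in $Y$, and let $F(r)\subset\hY$ be the preimage of $B(r)$. We replace $\hY$ by its germ along $F(\infty)$. This is a resolution of finitely many normal germs, and $\cM$ is numerically trivial on it. By (V) and Serre duality, every cycle $D>0$ supported on $F(\infty)$ satisfies
\begin{equation}\label{eq:dual}
 H^1(\cM|_D)^*\cong
 H^0(\omega_{\hY}\otimes\cM^{-1}(D))\big/H^0(\omega_{\hY}\otimes\cM^{-1}).
\end{equation}
Let $\Omega$ be the space of meromorphic sections of $\omega_{\hY}\otimes\cM^{-1}$ with poles in $F(\infty)$, and let $\Omega_0$ be the subspace of holomorphic sections. Neither depends on $\tX'$ or on $\hY$. Take $D$ large and supported on $F(r)$ in \eqref{eq:dual}. We get
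$$
 H_r(\cM)^*\cong\Omega_r/\Omega_0,
$$
where $\Omega_r$ consists of the forms in $\Omega$ with poles only in $F(r)$.

\emph{Step 2: a threshold for each form.}
Trivialize $\cM$ near $P$. At each point $Q\in\tY$ over $P$, a form $\eta\in\Omega$ has an expansion
$$
 \eta=\sum \gamma_{ab}\,s^at^b\,\frac{ds\wedge dt}{st},
 \qquad (a,b)\in\tfrac1d\Z^2,
$$
with $d$ independent of $Q$. We call $(a,b)$ an \emph{exponent} of $\eta$ if $\gamma_{ab}\ne0$ at some $Q$. The values of $a$ are bounded below. Also $b>0$, since $\eta$ has no pole along the curves over $E_v$. Hence
$$
 \tau(\eta)=\max\bigl(\{0\}\cup\{-a/b : (a,b)\text{ is an exponent of }\eta\}\bigr)
$$
exists and is rational.

The form $ds\wedge dt/st$ has a simple pole along every curve dominating $E(r)$. So $\eta$ is regular along all these curves if and only if $a+rb>0$ for all exponents, that is, $\tau(\eta)<r$. In that case $\eta$ is also regular along the curves dominating $E(r'')$ for all $r''>r$. The remaining components of $F(\infty)$ outside $F(r)$ resolve quotient singularities, around which $\eta$ is regular. It is regular along them too, as these singularities are rational. Therefore
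\begin{equation}\label{eq:tau}
 \Omega_r=\{\eta\in\Omega:\tau(\eta)<r\}\qquad(0<r\le\infty).
\end{equation}

\emph{Step 3: there are finitely many thresholds.}
Now take $\tX'=\tX$, and let $\hY$ be the minimal resolution of $\tY$ over $\tX_B$. By Lemma~\ref{l:uniform} on $\hY$ and \eqref{eq:dual}, there is a cycle $W$, independent of $\cM$, which bounds the poles of every $\eta\in\Omega$.

Suppose that $\tau(\eta)=-a/b>0$ for an exponent $(a,b)$ at $Q$. Let $(a_0,b_0)$ be the lexicographically smallest exponent at $Q$. Then $a_0\le a<0$, and $-a/b\ge -a_0/b_0$ gives $0<b\le b_0$. So it suffices to bound $-a_0$ and $b_0$.

Let $F_Q\subset\hY$ be the strict transform of the curve over $E_u$ through $Q$. The order of the pole of $\eta$ along $F_Q$ is $1-\mu a_0$, where $\mu$ is the ramification index. Thus $W$ bounds $-a_0$. The leading coefficient of $\eta$ along $F_Q$ is a nonzero section of
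$$
 \omega_{\hY}\otimes\cM^{-1}(W-jF_Q)|_{F_Q},
$$
for some $j$ between $0$ and the multiplicity of $F_Q$ in $W$. The degrees of these bundles do not depend on $\cM$. Hence the order of this section at the point of $F_Q$ over $Q$ is bounded. In toric coordinates on $\hY$, that order is a fixed affine function of $(a_0,b_0)$ in which $b_0$ has positive coefficient. So $b_0$ is bounded.

The positive values of $\tau$ therefore lie in a finite set $S$ independent of $\cM$. For $Y=X$ all the bounds depend only on $\Gamma$. If $[r,r')$ misses $S$, then $\Omega_r=\Omega_{r'}$ by \eqref{eq:tau}, and the assertion follows.
\end{proof}

\section{The formulas}\label{s:formulas}

Assume that $\Gamma$ is a tree. Each edge, with either of its two orientations, has a finite set $S$ as in Proposition~\ref{p:edge}. We call a subdivision \emph{fine} if all the curves $E(r)$, $r\in S$, appear on it, for all edges and both orientations. Fine subdivisions exist, and they remain fine under further subdivision.

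\begin{thm}\label{t:general}
Let $Y\to X$ be any finite cover of normal surface germs, and assume that the graph of $X$ is a tree. On every fine subdivision of a good resolution, the following hold.
\begin{enumerate}
\item All curves obtained by subdividing an edge $e$ have the same periodic constant $c_e^\chi$. We have $c_e^\chi\le c_w^\chi$ for both ends $w$ of $e$.
\item If $B$ is a branch of $E_v$, and $e(w)$ is the edge at $w$ leading to $v$, then
$$
 q^\chi(B)=\sum_{E_w\subset B}\bigl(c_w^\chi-c^\chi_{e(w)}\bigr).
$$
\item $h^1(\cA^\chi)=\sum_w c_w^\chi-\sum_e c_e^\chi$. For the trivial group, this number is $p_g(Y)$.
\end{enumerate}
\end{thm}

\begin{proof}
For adjacent vertices $u,w$ of the fine subdivision, let $B_{uw}$ be the branch of $E_u$ containing $E_w$. Let $E_x$ be a curve obtained by subdividing the edge $e=\{u,w\}$. It has two branches, $B'_u\supset E_u$ and $B'_w\supset E_w$. We claim that
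\begin{equation}\label{eq:match}
 q^\chi(B'_w)=q^\chi(B_{uw}),\qquad q^\chi(B'_u)=q^\chi(B_{wu}).
\end{equation}

By symmetry it is enough to prove the first equality. The edge $e$ is part of an edge of the original graph. Orient that edge so that the parameter of \S\ref{ss:edge} increases from $w$ to $u$. Then $E_x=E(r)$ and $E_u=E(r')$ with $0<r<r'\le\infty$, and the two branches in question correspond to $B(r)$ and $B(r')$. No curve with parameter in $[r,r')$ appears on the fine subdivision, so this interval misses $S$.

Let $Z$ be the dual cycle of $E(\infty)$ on the original resolution, and put $\cM=\cO(-mZ)$ with $m$ sufficiently divisible. The pull-back of $Z$ has degree zero on every component of $B(\infty)$. By (P) and \eqref{eq:push},
$$
 q^\chi(B'_w)=\dim H_r(\cM)^\chi,\qquad q^\chi(B_{uw})=\dim H_{r'}(\cM)^\chi .
$$
These are equal by Proposition~\ref{p:edge}, which proves \eqref{eq:match}.

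By \eqref{eq:push}, $h^1(\cA^\chi)$ does not change under subdivision. So \eqref{eq:cv} and \eqref{eq:match} give
\begin{equation}\label{eq:ce}
 c_x^\chi=h^1(\cA^\chi)-q^\chi(B_{uw})-q^\chi(B_{wu}).
\end{equation}
The right-hand side depends only on $e$. Subtracting it from \eqref{eq:cv} for $w$, we obtain
\begin{equation}\label{eq:diff}
 c_w^\chi-c_e^\chi=q^\chi(B_{uw})-\sum_{z}q^\chi(B_{wz}),
\end{equation}
where $z$ runs over the neighbors of $w$ other than $u$. The curves $B_{wz}$ are disjoint and lie in $B_{uw}$. By (P), all terms on the right of \eqref{eq:diff} can be computed with the same sheaf $\cA^\chi(-mE_u^*)$. So the right-hand side is nonnegative by (F), and (1) is proved.

For (2), add up \eqref{eq:diff} over $E_w\subset B$, with $e=e(w)$. All terms cancel except $q^\chi(B)$. Finally, substitute (2) into \eqref{eq:cv}. Since $w\mapsto e(w)$ is a bijection from the vertices other than $v$ to the edges, we get (3).
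\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Apply Theorem~\ref{t:general} with $Y=X$. By Proposition~\ref{p:edge}, a fine subdivision can be chosen from the graph alone. We have $q_i=q(B_i)$, so the last assertion is Lemma~\ref{l:qcartier}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:all}]
The graph of a good resolution of $X=(\C^2,0)$ is a tree. By Zariski's theory of complete ideals, $E_w^*$ is integral and $\fa_w\cO_{\tX}=\cO(-E_w^*)$. Lemma~\ref{l:ideal} then shows that $I_{ma_{ww}}$ is the integral closure of $\fa_w^m\cO_Y$. So the periodic constant of $E_w$, for the trivial group, is $\bar e_2(\fa_w\cO_Y)$. The same holds for the edges, and Theorem~\ref{t:general}(3) applies.
\end{proof}

By Theorem~\ref{t:general}(1), the periodic constants define a nonnegative upper semicontinuous step function $c$ on the tree, viewed as a topological space. Its superlevel sets are unions of closed subtrees. So \eqref{eq:main} can also be written without signs:
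$$
 p_g(X)=\sum_{j\ge1}\#\{\text{connected components of }\{c\ge j\}\}.
$$

\begin{ex}\label{ex:two}
Let $E=E_1+E_2$ consist of two curves of genus $g\ge1$ meeting at one point $P$, with $E_i^2=-b$ and $b\ge2g+1$. Choose the normal bundles so that the degree zero bundles $\cO_{E_i}(-E_i-bP)$ have infinite order.

All cohomology groups involved can be computed on the reduced curves, and no subdivision is needed. We find $p_g(X)=2g$. Each branch has geometric genus $g$ and $q=g-1$. Hence $c_1=c_2=g+1$ and $c_e=2$. The right-hand side of \eqref{eq:okuma} is $2g+1$ at both vertices, while \eqref{eq:main} gives $2(g+1)-2=2g$.
\end{ex}

\begin{ex}\label{ex:quartic}
Let $X=\{f_4+l^5=0\}\subset\C^3$, where $f_4$ defines the plane quartic with three ordinary cusps and $l$ is a general linear form. The link is a rational homology sphere and $p_g(X)=4$. The exceptional curve of the minimal resolution is the quartic, with normal bundle $\cO(-1)$ (see \cite{LMN}).

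Let $E_v$ be the node which appears when one cusp is resolved. Two of its branches are rational curves. The third gives a singularity $X_1$, whose minimal resolution has as exceptional curve the partial normalization $F$ of the quartic at that cusp. The curve $F$ has arithmetic genus $2$ and $F^2=-10$, so $p_g(X_1)=2$.

Let $P\in F$ be the point over the cusp. Then $\cO_F(-F)=\cO_F(1)(6P)$, so the twist in Definition~\ref{d:q} restricts to a power of
$$
 \cO_F(-F-10E_v)=\cO_F(1)(-4P)=\omega_F(-2P).
$$
The sections of $\omega_F$ come from the lines through the cusp, and no line meets the cusp with multiplicity $4$. So this bundle is nontrivial, and it has infinite order in $\pic^0(F)\cong\C^2$. Hence $q=1$ and $c_v=3$. The right-hand side of \eqref{eq:okuma} is $5$.
\end{ex}

\begin{ex}\label{ex:ring}
Let $C$ be a curve of genus $2$. Let $N$ be either a general point of $C$ or a general divisor class of degree $1$. In both cases $h^0(jN)=j-1$ for $j\ge2$. Take $P\in C$ very general, so that the sections of each $jN$ have vanishing orders $0,\dots,h^0(jN)-1$ at $P$. Put
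$$
 X=\spec\bigoplus_{j\ge0}H^0(C,jN-\lceil j/2\rceil P).
$$
The resolution consists of $C$, with conormal bundle $N$, and a rational $(-2)$-curve $E_v$ meeting $C$ at $P$. The valuation of $E_v$ is the order at $P$ of a section of $jN$. So in both cases $\cG$ is the semigroup ring of
$$
 \{(0,0)\}\cup\{(j,k)\in\Z^2: j/2\le k\le j-2\},
$$
graded by $k$. In particular $c_v=2$.

In both cases $p_g(X)=\sum_j h^1(jN-\lceil j/2\rceil P)=3$. However, $p_g(X_1)=\sum_j h^1(jN)$ is $3$ in the first case and $2$ in the second. Thus $\Gamma$ and $\cG$ together do not determine $p_g(X)-p_g(X_1)$.
\end{ex}

\begin{ex}\label{ex:cusp}
For a cusp singularity, $E$ is a cycle of rational curves and $p_g=1$. On any subdivision every branch is a chain of rational curves, so all $c_w$ and $c_e$ equal $1$ by \eqref{eq:cv}. The right-hand side of \eqref{eq:main} is $0$.
\end{ex}

\section{Appendix: The topological counterpart}

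Let $\Gamma$ be a tree of rational curves. Write $\delta_w$ for the valency of $w$, put $\bH=\sum\Z E_w^*/\sum\Z E_w$, and define
$$
 \zeta_v(t)=\frac1{|\bH|}\sum_{\rho}\prod_w
 \bigl(1-\rho(E_w^*)\,t^{a_{vw}}\bigr)^{\delta_w-2},
$$
where $\rho$ runs over the characters of $\bH$. This is a rational function of $t$. Under the end-curve condition it is the Hilbert series of $\cG$ (\cite{Ok}, \cite{Ne}). Let $c_v^{\tp}$ be the value at $t=1$ of its polynomial part. Equivalently, $c_v^{\tp}$ is the sum of the coefficients of the nonnegative powers of $t$ in the expansion of $\zeta_v$ at infinity.

Let $\fs(\Gamma)$ be the Seiberg--Witten invariant of the link for the canonical $\mathrm{spin}^c$ structure, normalized so that the Seiberg--Witten invariant conjecture reads $p_g=\fs(\Gamma)$. It is unchanged by blow-ups and vanishes for chains. Braun and N\'emethi \cite{BN} proved that, for every vertex $v$,
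\begin{equation}\label{eq:bn}
 c_v^{\tp}=\fs(\Gamma)-\sum_B\fs(B),
\end{equation}
where $B$ runs over the branches of $E_v$.

\begin{lem}\label{l:top}
In the notation of \S\ref{ss:edge}, there is a finite set $S^{\tp}\subset\Q_{>0}$ such that $\fs(B(r))=\fs(B(r'))$ whenever $0<r<r'\le\infty$ and $[r,r')\cap S^{\tp}=\emptyset$.
\end{lem}

\begin{proof}
Write $r=\beta/\alpha$ in lowest terms. The graph $B(\infty)$ is a blow-up of $B$, obtained by attaching a chain at $u$. Inside it, the branches of $E(r)$ are $B(r)$ and possibly a chain. By \eqref{eq:bn}, $\fs(B)-\fs(B(r))$ is the constant $c^{\tp}$ of $E(r)$ for the graph $B(\infty)$.

Let $\bH$, $E_w^*$ and $a_{uw}$ now refer to $B$, while $\delta_w$ remains the valency in $\Gamma$. The dual cycle of an old vertex $w$ has coefficient $\alpha a_{uw}$ at $E(r)$. The dual cycle of the new end has coefficient $\alpha a_{uu}+\beta$, and its class is that of $E_u^*$. The other new vertices have valency $2$. So the rational function of $E(r)$ is $\Phi(t^\alpha,t^\beta)$, where
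$$
 \Phi(x,y)=\frac1{|\bH|}\sum_\rho
 \frac{\prod_{E_w\subset B}\bigl(1-\rho(E_w^*)\,x^{a_{uw}}\bigr)^{\delta_w-2}}
      {1-\rho(E_u^*)\,x^{a_{uu}}y}.
$$

Expanding at infinity, we get $\Phi=\sum\phi_{ij}x^iy^{-j}$ with $j\ge1$ and $i\le M-ja_{uu}$ for some constant $M$. Only finitely many terms have $i>0$, and
$$
 \fs(B)-\fs(B(r))=\sum_{i/j\ge r}\phi_{ij}.
$$
This holds for $r=\infty$ too. Take for $S^{\tp}$ the set of positive ratios $i/j$ which occur.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:sw}]
Take a fine subdivision on which the curves $E(r)$, $r\in S^{\tp}$, also appear, for all edges and both orientations. For an edge $e=\{u,w\}$, Lemma~\ref{l:top} and \eqref{eq:bn} give the analogue of \eqref{eq:ce}:
$$
 c_e^{\tp}=\fs(\Gamma)-\fs(B_{uw})-\fs(B_{wu}).
$$
Each branch $B_{uw}$ occurs once in $\sum_w c_w^{\tp}$ and once in $\sum_e c_e^{\tp}$. A tree has one more vertex than edges, so the difference of these sums is $\fs(\Gamma)$. Subtracting this identity from \eqref{eq:main} proves the corollary.
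\end{proof}

\end{document}
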